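\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\CH}{{\rm CH}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\id}{{\rm id}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}

\title{Short proofs of three vanishing theorems\\ for modified diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{voisin}, Voisin stated three vanishing theorems for the modified diagonals $\Gamma^m(X,a)$. They concern finite covers, varieties swept out by curves of given genus, and Hilbert schemes of points of $K3$ surfaces. We give short proofs of all three. The theorem on covers comes down to the fact that the power sums of $d$ variables are polynomials in the first $d$ of them. The theorem on Hilbert schemes is deduced from the Beauville--Voisin relation by a splitting principle and a dimension count, with no use of universally defined cycles or of Nakajima operators.
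\end{abstract}

\section{Introduction}

We work over $\mathbb{C}$, and Chow groups have rational coefficients. The letters $X$, $Y$ denote smooth connected projective varieties of positive dimension. Given a $0$-cycle $a$ of degree $1$ on $X$ and an integer $m\geq2$, the modified diagonal of Gross--Schoen \cite{gs} and O'Grady \cite{ogrady} is
\begin{equation}\label{eqdef}
\Gamma^m(X,a)=\sum_{\emptyset\neq J\subset\{1,\ldots,m\}}(-1)^{m-|J|}\,p_J^*\Delta_{J}\cdot\prod_{i\notin J}p_i^*a\ \in\ \CH_{\dim X}(X^m),
\end{equation}
where $\Delta_J$ is the small diagonal of $X^J$ and $p_J$, $p_i$ are the projections. Gross and Schoen showed that $\Gamma^3$ is zero for a hyperelliptic curve with a Weierstrass base point. The other basic example is the following.

\begin{theo}[Beauville--Voisin \cite{bv}]\label{theobv}
Let $S$ be a projective $K3$ surface and $o\in S$ a point lying on a rational curve. Then $\Gamma^3(S,o)=0$ in $\CH_2(S^3)$, and $c_2(S)=24\,o$ in $\CH_0(S)$.
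\end{theo}

The purpose of this note is to give simple proofs of the three main theorems of \cite{voisin}. The first one generalizes the hyperelliptic example. We say that a finite morphism is totally ramified over a point if the fibre over this point has a single element.

\begin{theo}\label{theocover}
Let $\pi:X\to Y$ be a finite morphism of degree $d$, let $a$ be a $0$-cycle of degree $1$ on $Y$, and put $b=\frac1d\pi^*a$.

(i) Assume that $\pi$ is totally ramified over each point of the support of $a$. If $\Gamma^m(Y,a)=0$, then $\Gamma^{d(m-1)+1}(X,b)=0$.

(ii) Modulo algebraic equivalence, the same implication holds for every $a$.
\end{theo}

This contains \cite[Theorem 1.3]{voisin}, where (i) is proved when $d=2$ and, by a second argument, when $a$ is a point. The case of double covers had been conjectured by O'Grady, and was also settled by Moonen and Yin \cite{my} by a combinatorial computation. For general $d$, Voisin makes an inductive study of modified versions of the cycles of distinct points in a fibre of $\pi$. Newton's identities will replace these computations and treat all cases at once.

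The second theorem is \cite[Theorem 1.7]{voisin}.

\begin{theo}\label{theoswept}
Let $n=\dim X$. Assume that a general point of $X$ lies on an irreducible curve of geometric genus $\leq g$ which supports a $0$-cycle rationally equivalent to $a$. Then $\Gamma^m(X,a)=0$ for $m\geq(n+1)(g+1)$.
\end{theo}

The original proof of this statement is already short, and our gain here is small: we follow it, but dispense with its moving lemma. The consequence that $\Gamma^m(X,a)=0$ for any $X$, $a$ and all large $m$ receives a different proof in Remark \ref{remanil}.

The third theorem, \cite[Theorem 1.9]{voisin}, is O'Grady's conjecture on hyper-K\"ahler manifolds \cite[Conjecture 0.1]{ogrady} in the case of Hilbert schemes.

\begin{theo}\label{theohilb}
Let $(S,o)$ be as in Theorem \ref{theobv}, let $X=S^{[n]}$, and let $o_X\in\CH_0(X)$ be the class of a subscheme supported at $o$. Then
$$\Gamma^{2n+1}(X,o_X)=0\quad\text{in }\CH_{2n}(X^{2n+1}).$$
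\end{theo}

The argument of \cite{voisin} uses the de Cataldo--Migliorini decomposition, a theorem of Yin, and a structure statement for universally defined cycles. That statement is presented as a conjecture in \cite{voisinuniv}, so the argument is conditional. A complete proof was given by Barros, Flapan, Marian and Silversmith \cite{bfms}. They reduce the theorem, by Markman's formula for the diagonal \cite{markman}, to a system of identities among tautological classes on the products $S^{[n]}\times S^l$. They prove these by the induction of Ellingsrud, G\"ottsche and Lehn \cite{egl}, together with the lift to Chow groups of the Nakajima--Lehn commutation relations, due to Maulik and Negu\c{t} \cite{mn}. The theorem can also be derived from the results of Negu\c{t}, Oberdieck and Yin \cite{noy} on the multiplicative Chow--K\"unneth decomposition, which again rest on \cite{mn}.

Our proof is closest to \cite{bfms}, since we also use Markman's formula and the projectivized universal ideal of \cite{egl}. However, we need no commutation relations and no induction on vanishing statements. We pull the cycle $\Delta_X-X\times o_X$ back to the space of full flags of subschemes. There it becomes a cycle coming from $S^n$, plus multiples of $n$ divisor classes. In its $(2n+1)$-th power, each divisor lowers the dimension by one, and what remains is killed by the relation $\Gamma^3(S,o)=0$ on the factors of $S^n$. We include proofs of Markman's formula and of what we need from \cite{egl}, so that Theorem \ref{theobv} is the only result on Chow groups of $K3$ surfaces or their Hilbert schemes that we quote.

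Section \ref{secfam} contains notation and one lemma. Theorems \ref{theoswept}, \ref{theocover} and \ref{theohilb} are then proved, independently of each other, in Sections \ref{secswept}, \ref{seccover} and \ref{sechilb}.

\section{Families of cycles}\label{secfam}

By a \emph{family} on $X$ we mean a correspondence $u\in\CH(X\times T)$, where $T$ is smooth and projective. Its \emph{value} at a $0$-cycle $z$ is $u(z):=u_*z\in\CH(T)$, and its push-forward to $T$ is denoted by $\int_Xu$. For a morphism $f$, we abbreviate $(f\times\id_T)^*$ and $(f\times\id_T)_*$ to $f^*$ and $f_*$.

The \emph{product} of $u\in\CH(X\times T)$ and $v\in\CH(X\times T')$ is the family
$$uv:=p_{X,T}^*u\cdot p_{X,T'}^*v\in\CH(X\times T\times T').$$
Equivalently, $uv$ is the diagonal map $X\to X^2$ followed by the correspondence $u\otimes v$. This product is associative, is commutative up to the order of the factors $T$, $T'$, and commutes with pull-back. At a point $x$ we have $(uv)(x)=u(x)\times v(x)$; this may fail at an arbitrary $0$-cycle.

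Let $D_a:=\Delta_X-X\times a$ be the family $x\mapsto x-a$. Expanding its $m$-th power and comparing with (\ref{eqdef}) gives
$$\Gamma^m(X,a)=\int_XD_a^m,$$
because the term $X\times a\times\cdots\times a$ has zero push-forward. If $u(a)=0$, then $u\circ D_a=u-X\times u(a)=u$. Hence, for families $u_1,\ldots,u_m$ vanishing at $a$,
\begin{equation}\label{equniv}
\int_Xu_1\cdots u_m=(u_1\otimes\cdots\otimes u_m)_*\Gamma^m(X,a).
\end{equation}
This is the point of view of \cite[Section 2]{my}, and $D_a^m$ is the cycle $\Gamma^{1,m}(X,a)$ of \cite{voisin}. The next lemma is a variant of the easy half of \cite[Proposition 2.5]{voisin}.

\begin{lemm}\label{lefam}
Assume $\Gamma^m(X,a)=0$, and let $w$ be a product of $m-1$ families vanishing at $a$. Then
$$w=a\times\int_Xw.$$
Consequently $wv=0$ for any family $v$ vanishing at each point of the support of $a$. In particular, if $a$ is a point, any product of $m$ families vanishing at $a$ is zero.
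\end{lemm}

\begin{proof}
By (\ref{equniv}), we have $0=\int_XwD_a={}^tw-(\int_Xw)\times a$, which is the first assertion. The others follow from the formula $(x\times\gamma)\,v=x\times\gamma\times v(x)$, valid for any point $x$ and any cycle $\gamma$.
\end{proof}

Everything in this section holds equally modulo algebraic equivalence.

\section{Proof of Theorem \ref{theoswept}}\label{secswept}

We use the following known fact, and supply a proof for the reader's convenience.

\begin{lemm}[Voevodsky \cite{voe}, Voisin \cite{voisinzero}]\label{lecurve}
If $z$ is a $0$-cycle of degree $0$ on a smooth connected projective curve $C$ of genus $g$, then $z^{\times(g+1)}=0$ in $\CH_0(C^{g+1})$.
\end{lemm}

\begin{proof}
We may assume that $z$ has integral coefficients. As $z^{\times(g+1)}$ is symmetric, it suffices to prove $z^{g+1}=0$ in the commutative ring $\bigoplus_k\CH_0(C^{(k)})$, whose product is induced by the addition of divisors. Fix $c\in C$, and attach to a divisor the power series
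$$\varphi\Big(\sum n_ix_i\Big)=\prod\big(1+(x_i-c)t\big)^{n_i}.$$
On effective divisors of degree $r$, each coefficient of $\varphi$ is given by a family on $C^{(r)}$, and so is constant on linear systems. Thus $\varphi$ is a homomorphism on ${\rm Pic}\,C$. For every integer $j\geq0$, the divisor $jz+gc$ is linearly equivalent to an effective divisor of degree $g$. Hence the coefficient of $t^{g+1}$ in $\varphi(z)^j=(1+zt+\cdots)^j$ is zero. This coefficient is a polynomial in $j$, in which $j^{g+1}$ has coefficient $z^{g+1}/(g+1)!$.
\end{proof}

We also use the Bloch--Srinivas principle (\cite{bs}, \cite[Theorem 3.1]{voisinbook}): if $U$ is a smooth variety and $w\in\CH(U\times T)$ restricts to zero on every fibre $x\times T$, then $w$ vanishes over a dense open subset of $U$.

\begin{proof}[Proof of Theorem \ref{theoswept}]
Put $w=D_a^{g+1}\in\CH(X\times T)$, with $T=X^{g+1}$. Lemma \ref{lecurve}, applied to the normalizations of the given curves, shows that $w(x)=0$ for general $x$. The same then holds for all $x$, since a point is rationally equivalent to a $0$-cycle supported in any given dense open set.

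We claim that $w^k$ is the push-forward of a class $\gamma_k\in\CH(Z_k\times T^k)$, with $Z_k\subset X$ closed of codimension $\geq k$. This is clear for $k=0$. If it holds for $k$, then $w^{k+1}$ is the push-forward of the intersection of $\gamma_k\times T$ with $w$, a class on $Z_k\times T^{k+1}$. By the Bloch--Srinivas principle, $w$ vanishes over a smooth dense open subset $U$ of $Z_k$, and therefore so does this class. The localization sequence gives the claim, with $Z_{k+1}=Z_k\setminus U$.

As $Z_{n+1}$ is empty, $D_a^{(n+1)(g+1)}=0$. So $D_a^m$ and $\Gamma^m(X,a)=\int_XD_a^m$ vanish for all $m\geq(n+1)(g+1)$.
\end{proof}

\section{Proof of Theorem \ref{theocover}}\label{seccover}

For $B$ smooth and projective, the product of families makes the sum of the spaces of coinvariants
$$\cA(B):=\bigoplus_{k\geq0}\CH(B\times X^k)_{\mathfrak{S}_k}$$
a commutative graded $\mathbb{Q}$-algebra. A cycle invariant under $\mathfrak{S}_k$ is zero as soon as its class in $\cA(B)$ is zero.

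\begin{lemm}\label{lenewton}
Let $\pi:X\to Y$ be finite of degree $d$, let $e\in\CH(X\times X)$, and put $P_k=\pi_*(e^k)\in\cA(Y)$. Then each $P_k$ is a weighted homogeneous polynomial of weight $k$ in $P_1,\ldots,P_d$ with rational coefficients, where $P_i$ has weight $i$.
\end{lemm}

\begin{proof}
Resolving the singularities of a Galois closure of $\pi$, we get a generically finite surjective morphism $q:Y'\to Y$, with $Y'$ smooth and projective, and morphisms $x_1,\ldots,x_d:Y'\to X$ whose values at a general $y'$ are the $d$ points of $\pi^{-1}(q(y'))$. As $\pi$ is flat, the cycle of $Y'\times_YX$ is the sum of the graphs of the $x_i$. Thus $q^*\pi_*=\sum_ix_i^*$ on families, and
$$q^*P_k=(x_1^*e)^k+\cdots+(x_d^*e)^k\quad\text{in }\cA(Y').$$
By Newton's identities, the assertion holds after applying the ring homomorphism $q^*$. This homomorphism is injective because $q_*q^*=\deg q$.
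\end{proof}

\begin{proof}[Proof of Theorem \ref{theocover}]
We may assume $d\geq2$. In case (ii), all equalities below are taken modulo algebraic equivalence. Put $N=d(m-1)+1$, and separate from $D_b$ its average along the fibres of $\pi$:
$$s:=\tfrac1d\pi_*D_b,\qquad e:=D_b-\pi^*s,\qquad P_k:=\pi_*(e^k).$$
The values of $s$ and $e$ are $s(y)=\frac1d\pi^*y-b$ and $e(x)=x-\frac1d\pi^*\pi(x)$. In particular $s(a)=0$. Moreover $e(x)=0$ for every point $x$ above the support of $a$: in case (i) because $\pi^*\pi(x)=dx$, and in case (ii) because $e(x)$ has degree $0$. Since $P_k(y)=e^k(\pi^*y)$, each $P_k$ with $k\geq1$ vanishes at every point of the support of $a$.

By the projection formula,
$$\pi_*(D_b^N)=\sum_{k=0}^N\binom Nk s^{N-k}P_k\quad\text{in }\cA(Y).$$
By Lemma \ref{lenewton}, this is a linear combination of monomials of weight $N$ in $s,P_1,\ldots,P_d$, where $s$ has weight $1$. As $N>d(m-1)$, each monomial has at least $m$ factors, and all of them vanish at $a$. If one of the factors is a $P_k$, the monomial is zero by Lemma \ref{lefam}. The remaining monomial is $s^N$. By the same lemma $s^{m-1}$ has the form $a\times\gamma$, so its square is zero, since $a\cdot a=0$ in $\CH(Y)$. As $N\geq2m-2$, we get $s^N=0$.

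The symmetric cycle $\pi_*(D_b^N)$ is therefore zero, and so is $\Gamma^N(X,b)=\int_Y\pi_*(D_b^N)$.
\end{proof}

\begin{rema}{\rm
For $d=2$, the decomposition $D_b=\pi^*s+e$ is the one used in the proof of \cite[Theorem 4.1]{voisin}. Lemma \ref{lenewton} expresses the same geometric fact as \cite[Proposition 4.5]{voisin}, namely that no fibre contains $d+1$ distinct points. Xu \cite{xu} recently exploited this fact for cyclic covers, by M\"obius inversion over set partitions.}
\end{rema}

\begin{rema}{\rm
The variant \cite[Theorem 4.4]{voisin}, where one works modulo an adequate equivalence relation and assumes $b\times b=\Delta_*b$, follows even more directly. This hypothesis makes evaluation at $b$, and at $a=\pi_*b$, multiplicative. Take $e=D_b$ in Lemma \ref{lenewton}. Then the $P_k$ with $k\geq1$, and their products, vanish at $a$. Each monomial in the expression of $P_N$ can thus be grouped into exactly $m$ families vanishing at $a$, and (\ref{equniv}) gives $\Gamma^N(X,b)=\int_YP_N=0$.}
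\end{rema}

\begin{rema}\label{remanil}{\rm
Lemma \ref{lenewton} also shows that $\Gamma^N(X,a)=0$ for any $X$, $a$ and all large $N$. Choose a finite surjective $\pi:X\to\mathbb{P}^n$ and take $e=D_a$. Modulo the hyperplane class, which is nilpotent, $P_k$ is the constant family with value $\sum_{\pi(x)=y}(x-a)^k$, for a general point $y$. For $k\geq1$ this is nilpotent by Lemma \ref{lecurve}, as $x-a$ is supported on an irreducible curve. So $P_1,\ldots,P_d$ are nilpotent in $\cA(\mathbb{P}^n)$, and $P_N=0$ for large $N$.}
\end{rema}

\section{Hilbert schemes of $K3$ surfaces}\label{sechilb}

In this section, $(S,o)$ is as in Theorem \ref{theobv} and $X=S^{[n]}$.

\subsection{Cycles on powers of $S$}

Call a subvariety $V\subset S^k$ \emph{special} if it is defined by equations of the form $x_i=x_j$ and $x_i=o$. The free coordinates identify $V$ with some $S^r$, and this identification preserves the point $(o,\ldots,o)$. Let $R_k\subset\CH(S^k)$ be the span of the classes of special subvarieties.

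Write $\Delta_{ij}=p_{ij}^*\Delta_S$ and $o_i=p_i^*o$. Since $c_2(S)=24\,o$, the restriction of one of these classes to $V\cong S^r$ is either some $\Delta_{i'j'}$ or a multiple of some $o_{i'}$. Hence $R_k$ is stable under multiplication by the $\Delta_{ij}$ and the $o_i$, and is the subalgebra that they generate.

The following lemma is essentially O'Grady's result on products \cite[Proposition 0.2]{ogrady}.

\begin{lemm}\label{lepowers}
Let $u\in\CH(S^n\times T)$ be a family vanishing at $(o,\ldots,o)$, and let $z\in R_n$ be a class of dimension $<j$. Then $(z\times T^j)\cdot u^j=0$ in $\CH(S^n\times T^j)$.
\end{lemm}

\begin{proof}
We may assume that $z$ is the class of a special subvariety $V\cong S^r$, so that $j>2r$. It suffices to show that the restriction $v$ of $u$ to $V$ satisfies $v^{2r+1}=0$. Write $v=v_1+\cdots+v_r$, where
$$v_i=\rho_i^*v-\rho_{i-1}^*v,\qquad\rho_i(x_1,\ldots,x_r)=(x_1,\ldots,x_i,o,\ldots,o).$$
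Regard $v_i$ as a correspondence from the $i$-th factor $S$ to $S^{r-1}\times T$. This family on $S$ vanishes at $o$, so its cube is zero by Theorem \ref{theobv} and Lemma \ref{lefam}. Restricting to the small diagonal of $(S^{r-1})^3$, we get $v_i^3=0$ as a family on $S^r$. Finally, every monomial of degree $2r+1$ in $v_1,\ldots,v_r$ contains some $v_i$ three times.
\end{proof}

\subsection{The diagonal of $S^{[n]}$ and flags of subschemes}

Let $\cI$ and $\cI'$ be the two pull-backs to $X\times X\times S$ of the universal ideal sheaf, let ${\rm pr}$ be the projection along $S$, and put
$$K:=-[R{\rm pr}_*R\mathcal{H}om(\cI,\cI')]\in K^0(X\times X).$$

\begin{lemm}[Markman \cite{markman}; see also \cite{mz}]\label{lediag}
We have $\Delta_X=c_{2n}(K)$ in $\CH(X\times X)$.
\end{lemm}

\begin{proof}
For distinct $Z,Z'\in X$ we have ${\rm Hom}(I_Z,I_{Z'})=0$, and ${\rm Ext}^2(I_Z,I_{Z'})=0$ by Serre duality. As $\chi(I_Z,I_{Z'})=2-2n$, the class $K$ is that of a vector bundle of rank $2n-2$ away from the diagonal. By the localization sequence, $c_{2n}(K)=\lambda\Delta_X$ for some $\lambda\in\mathbb{Q}$.

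On the diagonal, the relative ${\rm Hom}$ and ${\rm Ext}^2$ are trivial line bundles, and the relative ${\rm Ext}^1$ is the tangent bundle of $X$ \cite[Theorem 10.2.1]{hl}. Restriction to the diagonal thus gives $c_{2n}(X)=\lambda c_{2n}(X)$. The degree of $c_{2n}(X)$ is the coefficient of $t^n$ in $\prod_{k\geq1}(1-t^k)^{-24}$ \cite{gottsche}, which is positive. So $\lambda=1$.
\end{proof}

We now set up a splitting principle for the universal subscheme. The schemes $F_k$ below parametrize flags $Z_1\subset\cdots\subset Z_k$ of subschemes of $S$, with $Z_i$ of length $i$. Their description as a tower of virtual projective bundles is well known (see \cite{negut}, \cite{gnr}), and formula (\ref{eqsegre}) is the analogue of \cite[Lemma 1.1]{egl}. We need no information on their singularities or their dimension. Chern classes, and classes pulled back from smooth varieties, act on their Chow groups by cap product and satisfy the projection formula \cite[Chapters 3 and 17]{fulton}.

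\begin{prop}\label{proflag}
For each $k\geq0$, there exist a projective scheme $F_k$, a morphism $p=(x_1,\ldots,x_k):F_k\to S^k$, a subscheme $\mathcal{Z}_k\subset F_k\times S$ flat of degree $k$ over $F_k$, line bundles $L_1,\ldots,L_k$ on $F_k$, and a class $[F_k]^{\vir}\in\CH_{2k}(F_k)$, with the following properties.

(i) The sheaf $\cO_{\mathcal{Z}_k}$ has a filtration with graded pieces $L_i\otimes\cO_{G_i}$, $1\leq i\leq k$, where $G_i$ is the graph of $x_i$.

(ii) We have $p_*[F_k]^{\vir}=[S^k]$, and $p_*(\ell^\alpha\cap[F_k]^{\vir})\in R_k$ for every monomial $\ell^\alpha$ in the classes $\ell_i=c_1(L_i)$.
\end{prop}

\begin{proof}
Let $F_0$ be a point, and assume the data constructed for $k$. The ideal $I$ of $\mathcal{Z}_k$ is flat over $F_k$, and its restrictions to the fibres $S$ have projective dimension $\leq1$. It therefore has a resolution
$$0\to A\to E\to I\to0$$
by vector bundles on $F_k\times S$, of ranks $r$ and $r+1$ say. In the bundle $\mathbb{P}(E)$ of rank one quotients of $E$, let $F_{k+1}$ be the zero scheme of the composite map $A\to\cO(1)$. Denote by
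$$\sigma=(\tau,x_{k+1}):F_{k+1}\to F_k\times S$$
the projection. Let $L_{k+1}$ be the restriction of $\cO(1)$, and pull back the other $x_i$ and $L_i$ by $\tau$.

The restriction of $(\tau\times\id)^*I$ to the graph $G_{k+1}\cong F_{k+1}$ is $\sigma^*I$, of which $L_{k+1}$ is a quotient. We get a surjection
$$(\tau\times\id)^*I\to L_{k+1}\otimes\cO_{G_{k+1}},$$
whose kernel is the ideal of a subscheme $\mathcal{Z}_{k+1}$. The sheaf $\cO_{\mathcal{Z}_{k+1}}$ is an extension of $(\tau\times\id)^*\cO_{\mathcal{Z}_k}$ by $L_{k+1}\otimes\cO_{G_{k+1}}$. This proves flatness and (i).

To define $[F_{k+1}]^{\vir}$, pull back $[F_k]^{\vir}\times[S]$ to $\mathbb{P}(E)$ and apply the top Chern class of $A^\vee(1)$, localized on the zero scheme $F_{k+1}$ \cite[\S\S6.2, 14.1]{fulton}. The result has dimension $2k+2$. With $h=c_1(\cO(1))$, we have $c_r(A^\vee(1))=\sum_ic_i(A^\vee)h^{r-i}$, and $h^{r+i}$ pushes forward to $c_i(-E^\vee)$. As $[A]-[E]=[\cO_{\mathcal{Z}_k}]-1$, we obtain
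\begin{equation}\label{eqsegre}
\sigma_*\big(\ell_{k+1}^j\cap[F_{k+1}]^{\vir}\big)=(-1)^jc_j(\cO_{\mathcal{Z}_k})\cap\big([F_k]^{\vir}\times[S]\big).
\end{equation}
The case $j=0$ gives the first assertion of (ii). Next, $\ch(\cO_{\Delta_S})=\Delta_S-2\,o\times o$ by Grothendieck--Riemann--Roch, so that (i) gives
$$\ch(\cO_{\mathcal{Z}_k})=\sum_{i=1}^k\exp(\ell_i)\cdot(p\times\id)^*(\Delta_{i,k+1}-2\,o_io_{k+1}).$$
Hence $c_j(\cO_{\mathcal{Z}_k})$ is a polynomial in $\ell_1,\ldots,\ell_k$ with coefficients pulled back from $R_{k+1}$. By (\ref{eqsegre}), the projection formula and the induction hypothesis, every class $p_*(\ell^\alpha\cap[F_{k+1}]^{\vir})$ lies in $R_{k+1}\cdot(R_k\times[S])\subset R_{k+1}$.
\end{proof}

\subsection{Proof of Theorem \ref{theohilb}}

Put $F=F_n$, and let $f:F\to X$ be the morphism defined by $\mathcal{Z}_n$. For $\xi\in F$, the $0$-cycle underlying the subscheme $f(\xi)$ is $x_1(\xi)+\cdots+x_n(\xi)$. Pushing forward to $S^{(n)}$, which is birational to $X$, we deduce from $p_*[F]^{\vir}=[S^n]$ that
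\begin{equation}\label{eqdegree}
f_*[F]^{\vir}=n!\,[X].
\end{equation}
In particular $f$ is surjective.

By Proposition \ref{proflag}(i), the ideal of $\mathcal{Z}_n$ has class $1-\sum_iL_i\otimes(x_i\times\id)^*\cO_{\Delta_S}$ in $K^0(F\times S)$. Substituting this in the definition of $K$ and using base change, we get
$$f^*K=p^*K_0+\sum_{i=1}^nL_i^{-1}\otimes p^*K_i\quad\text{in }K^0(F\times X)$$
for some classes $K_0,\ldots,K_n\in K^0(S^n\times X)$. By Lemma \ref{lediag}, $f^*\Delta_X$ is therefore a polynomial in the $\ell_i$ with coefficients coming from $S^n\times X$. Writing $D=\Delta_X-X\times o_X$ and isolating the constant term, we have
\begin{equation}\label{eqsplit}
f^*D=p^*u+\sum_{|\alpha|\geq1}\ell^\alpha\,p^*u_\alpha,\qquad u,\,u_\alpha\in\CH(S^n\times X).
\end{equation}
Choose $\xi\in F$ such that $f(\xi)$ is the subscheme defining $o_X$. Then $p(\xi)=(o,\ldots,o)$. The $\ell_i$ vanish on $\xi\times X$, so that (\ref{eqsplit}) gives
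$$u(o,\ldots,o)=D(o_X)=0.$$

Let $N=2n+1$. By (\ref{eqdegree}), the cycle $n!\,\Gamma^N(X,o_X)=n!\int_XD^N$ is the push-forward to $X^N$ of
$$(f^*D)^N\cap\big([F]^{\vir}\times[X^N]\big).$$
Expand the power using (\ref{eqsplit}). Up to the order of the factors of $X^N$, a term in which $p^*u$ is chosen $j$ times has the form $\ell^\alpha p^*(u^jv)$, where $v$ is a family on $S^n$ and $|\alpha|\geq N-j$. Its contribution, pushed forward to $S^n\times X^N$, is
$$(z\times X^N)\cdot u^jv,\qquad\text{where } z=p_*(\ell^\alpha\cap[F]^{\vir}).$$
By Proposition \ref{proflag}(ii), $z$ belongs to $R_n$, and its dimension is $2n-|\alpha|<j$. So each contribution vanishes by Lemma \ref{lepowers}, and $\Gamma^{2n+1}(X,o_X)=0$.\qed

\end{document}
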